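\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{One Degenerate Field Fixes the Logarithmic Partner of the Stress Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider single-valued conformal field theories at central charge $c=0$ that contain a scalar primary, not itself a descendant, whose left and right null vectors vanish. Its Kac label may be $(r,1)$ or $(r,2)$ with $r\ge2$, or $(1,s)$ with $s\ge3$. Under mild conditions on the vacuum and the spectrum, we prove that the stress tensor has a logarithmic partner and that its coupling is $b=-5$, whatever the label. No supersymmetry, replica limit or family of theories with $c\neq0$ is assumed. The same calculation settles the conjecture of Gurarie and Ludwig on the chiral Kac table. The values $b=5/6$ and $b=-5/8$ are forced on these two families of labels at every level, while the conjecture fails in the interior of the table. We classify the irreducible Virasoro representations that carry their mode algebra. At every minimal-model central charge $c_{p,q}$ the corresponding bulk coupling is $-6(1/p+1/q)$.
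\end{abstract}

\maketitle

Disordered critical points, percolation and polymers in two dimensions are all described by conformal field theories (CFT) with $c=0$, so the central charge cannot tell them apart. A finer invariant is the overlap $b$ of the stress tensor $T$ with a second field $t$ of weight two \cite{G99}. Gurarie and Ludwig (GL) \cite{GL} proposed that $t$ is generically logarithmic,
\begin{equation}\label{Tt}
L_0t=2t+T,\qquad L_1t=0,\qquad L_2t=b\,\one ,
\end{equation}
and noticed that a vanishing null vector can fix $b$. From calculations up to level six they conjectured that the Kac labels $(1,s)$ with $s\geq3$ require $b=-5/8$ and that the others require $b=5/6$. Their later accounts \cite{GL04} confine this claim to the border of the Kac table. We know of no general proof.

These two numbers are now understood as chiral, or boundary, couplings \cite{MR,DJS}. In the bulk, lattice measurements give $b=-5$ for percolation and for polymers \cite{VGJS}. This value has been computed by letting $c\to0$ in the Potts and $O(n)$ models \cite{VGJS,Cardy,HS,He}, whose logarithmic structure at generic $c$ is controlled by degenerate fields \cite{NR}. It also occurs when the vacuum itself has a logarithmic partner \cite{RGW}. Working at $c=0$, Ridout \cite{Ridout} assumed that $t$ exists and showed that a certain state of weights $(2,2)$ is singular precisely when $b=-5$. These results do not say what obliges a given $c=0$ theory to contain $t$, or to choose this value.

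Here we prove that one degenerate field does both. We divide the Kac labels, other than $(1,1)$ and $(1,2)$, into two arms and an interior:
\begin{equation}
\begin{array}{ll}
\text{arm }+: & r\ge2,\ s\le2,\\
\text{arm }-: & r=1,\ s\ge3,\\
\text{interior}: & r\ge2,\ s\ge3 .
\end{array}
\end{equation}
A degenerate bulk field on either arm produces $t$ with $b=-5$. The two arms, which exclude each other in a chiral theory, therefore agree in the bulk. We then prove the GL conjecture on the arms, disprove it in the interior, and extend the computation of the couplings to all central charges $c_{p,q}$. Our statements concern continuum CFT; the existence of lattice scaling limits is not addressed.

\emph{General Theory:}
A local theory has a space of fields $\cH=\bigoplus\cH_{h,\bar h}$, graded by the generalized eigenvalues of $L_0$ and $\bar L_0$. Its operators $u(z,\bar z)$ obey the conformal Ward identities, and $L_0-\bar L_0$ is diagonalizable. The last condition is the standard requirement for single-valued correlators \cite{GK}. It says that $L_0$ and $\bar L_0$ have the same nilpotent part $N$. This operator commutes with all Virasoro modes and annihilates $\one$.

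We call a primary field \emph{ordinary} if $N$ annihilates it. Fix an ordinary primary $A$ of weights $(h,\bar h)$. Let $Q$ be the quotient of $\cH_{h,\bar h}$ by the span of the descendants $L_{-k}v$ and $\bar L_{-k}v$, $k\geq1$. Write $[v]$ for the class in $Q$ of the $(h,\bar h)$ component of $v$. We call $A$ \emph{fundamental} if $[A]\ne0$. This holds whenever $A$ has a nonzero two-point function with some primary, ordinary or logarithmic.

Let $U$ be the space of all $u\in\cH_{2,0}$ such that
\begin{equation}
L_1u=0,\quad L_2u=\beta(u)\one,\quad \bar L_ju=0\ \ (j\ge1)
\end{equation}
for some number $\beta(u)$. Then $T\in U$, $NU\subset U$ and $\beta(Nu)=0$. A bulk logarithmic partner \cite{KN} is a $t\in U$ with $Nt=T$, and its coupling is $b=\beta(t)$. We do not assume that one exists.

For $u\in U$, the Ward identities at $z=\bar z=1$ give
\begin{align}
[L_m-L_0,u(1)]&=m\,(L_0u)(1)+\tfrac{m^3-m}{6}\beta(u),\nonumber\\
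[\bar L_m-\bar L_0,u(1)]&=m\,(Nu)(1).
\end{align}
Put $\{u,v\}=[u(1)v]$. If $v$ is a left descendant of $A$ at level $\ell\geq0$, the first identity with $m=-k$ becomes
\begin{align}\label{rec}
\{u,L_{-k}v\}={}&(\ell+2k-N)\{u,v\}+k\{Nu,v\}\nonumber\\
&+\tfrac{k^3-k}{6}\,\beta(u)[v].
\end{align}
Right descendants obey the same recursion without the term $2k$ and without the last line.

To solve it, regard $\Gamma(u)=\{u,A\}$ as a linear map $U\to Q$, and note that $\Gamma(T)=h[A]$. Two commuting, locally nilpotent operators act on such maps:
\begin{equation}
(x\Gamma)(u)=N\Gamma(u),\qquad (y\Gamma)(u)=\Gamma(Nu).
\end{equation}
Both annihilate the map $\beta[A]:u\mapsto\beta(u)[A]$. For a monomial $M=L_{-k_1}\cdots L_{-k_m}$ set $\ell_i=k_{i+1}+\dots+k_m$ and
\begin{align}
f_M(x,\Delta)&=\prod_{i=1}^m(\ell_i+k_i\Delta-x),\nonumber\\
\sigma_M&=\frac{k_m^3-k_m}{6}\prod_{i<m}(\ell_i+2k_i).
\end{align}
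We extend both definitions linearly in $M$. Since $[v]=0$ for $\ell>0$, induction on $m$ yields
\begin{align}\label{sol}
\{\,\cdot\,,MA\}&=f_M(x,2+y)\,\Gamma+\sigma_M\,\beta[A],\nonumber\\
\{\,\cdot\,,\bar MA\}&=f_M(x,y)\,\Gamma .
\end{align}

We now take $M$ to be a null-vector operator. Use the parametrization
\begin{equation}
c=13-6\tau-\frac6\tau,\qquad h(P)=\frac{P^2-(\tau-1)^2}{4\tau},
\end{equation}
with $P_{r,s}=r\tau-s$ and $h_{r,s}=h(P_{r,s})$. The Verma module of weight $h_{r,s}$ has a singular vector $S_{r,s}|h_{r,s}\ra$ at level $rs$. Here $S_{r,s}=L_{-1}^{rs}+\dots$ has coefficients that are Laurent polynomials in $\tau$. Denote the corresponding $f_M,\sigma_M$ by $f_{r,s},\sigma_{r,s}$. The projection formula of Feigin and Fuchs \cite{FF,Kent} states that
\begin{equation}\label{FF}
f_{r,s}\big(x,h(P)\big)=\prod_{i,j}\big(h(P+i\tau-j)-h_{r,s}-x\big),
\end{equation}
where $i=1-r,3-r,\dots,r-1$ and $j=1-s,3-s,\dots,s-1$. At $x=0$ this is a monic polynomial of degree $rs$ in $\Delta=h(P)$. Reading off its roots at generic $\tau$ gives
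\begin{equation}\label{roots}
f_{r,s}(0,\Delta)=\prod_{a=1}^r\prod_{a'=1}^s\big(\Delta-h_{2a-1,2a'-1}\big).
\end{equation}

This also determines $\sigma_{r,s}$. In a Verma module with any $c$, the numbers $\la h|T(1)M|h\ra$ obey (\ref{rec}) with $N=0$ and $\beta(T)=c/2$. They start from the value $h$ and vanish on a singular vector. Hence
\begin{equation}\label{sigma}
h_{r,s}\,f_{r,s}(0,2)+\frac c2\,\sigma_{r,s}=0 .
\end{equation}
Differentiating at $c=0$ gives $\sigma_{r,s}=-2\partial_c\big(h_{r,s}f_{r,s}(0,2)\big)$. Such derivatives are familiar from limit formulas for logarithmic couplings \cite{GL,VJS}. Equation (\ref{sigma}), however, is only an identity between Laurent polynomials in $\tau$. It does not require that our theory can be deformed.

Set $\tau=3/2$, so that $c=0$, and write $\kappa=3r-2s$. Then $h_{r,s}=(\kappa^2-1)/24$. The roots in (\ref{roots}) that equal $2$ or $0$ occur at
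\begin{align}\label{count}
\Delta=2:&\quad (a,a')\in\{(2,1),(1,3)\}+\mathbb Z_{\ge0}\,(2,3),\nonumber\\
\Delta=0:&\quad (a,a')\in\{(1,1),(2,3)\}+\mathbb Z_{\ge0}\,(2,3).
\end{align}
On the arms both roots are therefore simple. In the interior both are multiple, and $\sigma_{r,s}=0$.

Suppose that $S_{r,s}A=0$ and $h=h_{r,s}$, with $(r,s)$ on the arm $\pm$. Put $P_+=P_{3,1}$ and $P_-=P_{1,5}$. The associated weights are $h_+=2\tau-1$ and $h_-=6/\tau-2$, and at $c=0$ we have $\kappa_\pm=2P_\pm=\pm7$. Since $dc/d\tau=-10/3$, the numbers $b_\pm=-1/(2\partial_ch_\pm)$ are
\begin{equation}
b_+=5/6,\qquad b_-=-5/8 .
\end{equation}
Near $P_\pm\neq0$, the momentum $P$ is a local coordinate equivalent to $\Delta$. The root is simple, so exactly one factor of (\ref{FF}) vanishes, the one with $i\tau-j=P_{r,s}-P_\pm$. Thus $f_{r,s}=E\,(\phi-x)$, where $E$ is analytic and nonzero at $(x,\Delta,c)=(0,2,0)$, and
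\begin{align}\label{phi}
\phi&=h(P+P_{r,s}-P_\pm)-h_{r,s}\nonumber\\
&=\frac{P_{r,s}}{P_\pm}(\Delta-h_\pm)+O\big((\Delta-h_\pm)^2\big).
\end{align}
If $E_0$ is the value of $E$ at that point, then $\sigma_{r,s}=-E_0h\kappa/(\kappa_\pm b_\pm)$. The operator $E(x,2+y)$ is invertible and multiplies $\beta[A]$ by $E_0$. Cancelling it from the first line of (\ref{sol}) leaves
\begin{equation}\label{left}
x\Gamma=\frac{\kappa}{\kappa_\pm}\Big(\big(y+O(y^2)\big)\Gamma-\frac{h}{b_\pm}\,\beta[A]\Big).
\end{equation}
Here and below $O(y^2)$ is a power series in $y$ alone.

Suppose instead that a right null vector of $A$ vanishes, with a label $(r',s')$ outside the interior. The relevant root is now the simple root $\Delta=0$, and $2P_{1,1}=1$. The same factorization in the second line of (\ref{sol}) gives
\begin{equation}\label{right}
x\Gamma=\kappa'\big(y+O(y^2)\big)\Gamma,\qquad \kappa'=3r'-2s'.
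\end{equation}

Because the theory is local, the left sides of (\ref{left}) and (\ref{right}) are the same. Call $A$ \emph{degenerate} with label $(r,s)$ if $h=\bar h=h_{r,s}$ and $S_{r,s}A=\bar S_{r,s}A=0$. On the arms $\kappa\neq0$ and $h\neq0$. Subtracting the two equations gives
\[
(1-\kappa_\pm)\big(1+O(y)\big)\,y\Gamma=\frac{h}{b_\pm}\,\beta[A].
\]
The factor $1+O(y)$ is invertible and fixes $\beta[A]$. Moreover,
\begin{equation}\label{five}
b_+(1-\kappa_+)=b_-(1-\kappa_-)=-5 .
\end{equation}
On both arms we therefore obtain
\begin{equation}\label{master}
\Gamma(Nu)=-\frac h5\,\beta(u)\,[A]\qquad\text{for every }u\in U .
\end{equation}
If $A$ is fundamental and $Nu=\lambda T$, this says that $\beta(u)=-5\lambda$.

Equation (\ref{master}) also produces $t$. For this we assume:

(i) the spaces $\cH_{h,\bar h}$ are finite dimensional, and the two-point pairing, with $L_k^\dagger=L_{-k}$ and $\bar L_k^\dagger=\bar L_{-k}$, is nondegenerate;

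(ii) $\cH_{0,0}$ is spanned by $\one$;

(iii) $\cH_{h,\bar h}=0$ if $h$ and $\bar h$ are integers and one of them is negative.

Normalize $\la\one,\one\ra=1$, so that $\beta(u)=\la T,u\ra$. For $J\in\cH_{1,0}$, the state $L_1J$ is a multiple of $\one$ orthogonal to $\one$, so it vanishes. Thus $L_1L_{-1}=2L_0$ is invertible on $\cH_{1,0}$. It follows that $\cH_{2,0}$ is the orthogonal direct sum of $L_{-1}\cH_{1,0}$ and the kernel of $L_1$. By (ii) and (iii) this kernel is $U$. Hence the pairing is nondegenerate on $U$.

Choose a linear form $\mu$ on $Q$ with $\mu([A])=1$, and define $t\in U$ by
\begin{equation}
\la t,u\ra=-\frac5h\,\mu\big(\Gamma(u)\big),\qquad u\in U .
\end{equation}
Up to normalization, $t$ is the spin-two quasiprimary in the operator product expansion (OPE) of $A$ with its conjugate field. The operator $N$ is self-adjoint, so (\ref{master}) gives
\begin{equation}
\la Nt,u\ra=\la t,Nu\ra=\beta(u)=\la T,u\ra .
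\end{equation}
Therefore $Nt=T$. Finally, $\beta(t)=\la t,T\ra=-5$.

We have proved our main result. \emph{Let a local $c=0$ theory contain a fundamental degenerate field on either arm. Then every $u\in U$ with $Nu=\lambda T$ has $\beta(u)=-5\lambda$. If (i)--(iii) hold, a logarithmic partner of $T$ exists, and $b=-5$.}

The same argument produces $\bar t$, so Ridout's $(2,2)$ state \cite{Ridout} is necessarily singular. The case $\lambda=0$ excludes a nonlogarithmic partner with $b\neq0$. For this class of theories the OPE (\ref{Tt}) is thus a consequence of degeneracy and need not be postulated.

\emph{Percolation and Polymers:}
The energy operators of these models have labels $(2,1)$ and $(1,3)$. For them the result can be checked from (\ref{rec}) alone. Take $Nt=T$ with $b$ arbitrary, and put $C=\Gamma(t)$. For $h=5/8$ we have $S_{2,1}=L_{-1}^2-\frac32L_{-2}$, and the two null vectors give
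\begin{align}
N\big(N-\tfrac72\big)C&=\big(\tfrac32b-\tfrac54\big)[A],\nonumber\\
N\big(N+\tfrac12\big)C&=\tfrac54[A].
\end{align}
The second equation yields $NC=\frac52[A]$, and the first then yields $b=-5$. For $h=1/3$ we have $S_{1,3}=L_{-1}^3-\frac83L_{-2}L_{-1}+\frac49L_{-3}$, and the two equations reduce to
\begin{equation}
NC=\tfrac1{35}(5+8b)[A],\qquad NC=-[A].
\end{equation}
Again $b=-5$. The GL values follow if one keeps only the left equation and sets $NC=0$. In the bulk the right equation forbids this.

In general (\ref{right}) gives $NC=\kappa'h[A]$. A fundamental degenerate field on an arm therefore has, modulo descendants, a logarithmic partner $B=C/(\kappa h)$ with $NB=[A]$. By scale covariance, the term of weights $(h,h)$ in its OPE with $t$ is, again modulo descendants,
\begin{equation}
t(z,\bar z)A(0)\ \ni\ \frac{h}{z^2}\Big(\kappa B+(\kappa-1)\log|z|^2\,A\Big).
\end{equation}

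An ordinary primary is orthogonal to all descendants and to the image of $N$. Consequently, \emph{if $t$ exists, an ordinary primary with $h\neq0$ and a vanishing right null vector outside the interior is orthogonal to every ordinary primary.} Such vanishing norms were previously found from $c\to0$ limits \cite{Cardy,He}. The label $(1,1)$ is included, so the statement covers holomorphic currents. With $\la\one,\one\ra\neq0$, a current algebra of nonzero level cannot coexist with $t$, as GL anticipated.

Fields with different left and right labels add nothing new in a parity-symmetric theory. Let $A$ be fundamental, with vanishing left and right null vectors whose labels both lie on the arms. Equations (\ref{left}) and (\ref{right}) give $b=b_\pm(1-\kappa_\pm\rho)$, where $\rho=\kappa'/\kappa$. The mirror formula holds for $\bar t$, and parity makes the two couplings equal. If the labels lie on the same arm, then $\rho=1/\rho>0$, so they coincide. Otherwise take the left label on the arm $+$. Then $4\rho^2-\rho-3=0$ with $\rho<0$, so $(\kappa,\kappa')=(4m,-3m)$ with $m$ odd. The spin would be $7m^2/24$, which is impossible for a local field.

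The label $(1,2)$ has weight zero, so a nonconstant field of this type violates (ii). It still fixes $b$ if $t$ exists, (iii) holds and $L_{-1}A\neq0$. With $S_{1,2}=L_{-1}^2-\frac23L_{-2}$, the state $\Phi=t(z,\bar z)A$ obeys
\begin{align}
&\Big((L_{-1}-\partial)^2-\tfrac23\big(L_{-2}-z^{-1}\partial+2z^{-2}\big)\Big)\Phi\nonumber\\
&\qquad=\tfrac23\big(z^{-2}T(z)+bz^{-4}\big)A .
\end{align}
Its components of weights $(0,0)$ and $(1,0)$ are $z^{-2}|z|^{2N}C_0$ and $z^{-1}\big(|z|^{2N}C_1-\log|z|^2L_{-1}A\big)$. Substitution gives $C_0=bA/5$ and
\begin{equation}
N\big(N-\tfrac73\big)C_1=-\big(\tfrac45b+\tfrac53\big)L_{-1}A .
\end{equation}
The derivation of (\ref{right}) applies with $\cH_{1,0}$ in place of $Q$ and with $\kappa'=-1$. It gives $NC_1=-L_{-1}A$. Once more $b=-5$.

\emph{Mode Algebra:}
GL formulated their conjecture in terms of chiral modes $l_m$ that satisfy
\begin{equation}\label{Ll}
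[L_k,l_m]=(k-m)l_{k+m}+kL_{k+m}+\tfrac b6(k^3-k)\delta_{k+m,0}.
\end{equation}
They ask when the null vector of a primary $|h\ra$ of unit norm is annihilated by the $l_m$ with $m>0$. For $v$ at level $\ell$, the numbers $\la h|l_\ell v\ra$ obey (\ref{rec}) with $N=0$ on $Q$, $Nt=T$ and $\beta(t)=b$. For $h=h_{r,s}\neq0$ we have $f_{r,s}(0,2)=0$, so the value of $l_0$ drops out of (\ref{sol}) and
\begin{equation}
\la h|l_{rs}S_{r,s}|h\ra=h\,\partial_\Delta f_{r,s}(0,2)+b\,\sigma_{r,s}.
\end{equation}
By (\ref{count}) and (\ref{phi}), this equals
\begin{equation}\label{test}
\begin{cases}
hE_0\dfrac{\kappa}{\kappa_\pm}\Big(1-\dfrac b{b_\pm}\Big)&\text{on the arm }\pm,\\[2mm]
0&\text{in the interior.}
\end{cases}
\end{equation}
So every label on the arm $\pm$ requires $b=b_\pm$.

For irreducible representations these are the only obstructions. For any $c$ and $\Delta$, the relations $[L_k,\psi_m]=(k(\Delta-1)-m)\psi_{k+m}$ and $\la h|\psi_0|h\ra=1$ define unique matrix elements of a primary field $\psi$ between two Verma modules of weight $h$. They are polynomial in $c$ and $\Delta$. By uniqueness $\psi_m^\dagger=\psi_{-m}$, and $h\psi_m=L_m$ at $c=0$, $\Delta=2$. Put $c=-2b\epsilon$, $\Delta=2+\epsilon$ and
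\begin{equation}
l_m=\partial_\epsilon(h\psi_m-L_m)\big|_{\epsilon=0}.
\end{equation}
These bilinear forms satisfy (\ref{Ll}), and $l_m^\dagger=l_{-m}$.

The maximal submodule of the Verma module is generated by the vectors $S_{r,s}|h\ra$ with $h_{r,s}=h$ \cite{FF}. If one argument of the form lies in this submodule, the last two terms of (\ref{Ll}) do not contribute. Moving modes across then reduces every such matrix element to a combination of the numbers (\ref{test}). When these vanish, the forms descend to the irreducible quotient and define operators on it.

The arm $+$ contains exactly the integers $\kappa\geq2$ not divisible by $3$. The arm $-$ contains exactly the odd $\kappa\le-3$. At $h=0$ the irreducible module is one dimensional, and (\ref{Ll}) with $k=-m=1,2$ gives $b=0$. This proves our second result. \emph{The irreducible $c=0$ module of highest weight $(\kappa^2-1)/24$ carries operators obeying (\ref{Ll}) for exactly the following $b$:}
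\begin{equation}
\begin{array}{l|c}
\kappa & b\\ \hline
\text{even, not divisible by }3 & 5/6\\
\text{odd, divisible by }3 & -5/8\\
\text{divisible by }6,\text{ or not an integer} & \text{any}\\
\pm1 & 0\\
\text{any other integer} & \text{none}
\end{array}
\end{equation}
In particular, the weight $h_{2,3}=-1/24$ is degenerate at level six for every $b$. This disproves the conjecture of Ref.~\cite{GL} in its original form. It fits the observation that interior labels have more complicated fusion \cite{GL04,EF}.

The interior must also be excluded from the bulk Ward-identity argument. Let $\kappa$ be divisible by $6$, and put $o_m=\partial_\Delta\psi_m$ at $c=\Delta=0$. The root $\Delta=0$ is multiple, so the $o_m$ descend to the irreducible module as above. They obey $[L_k,o_m]=-(k+m)o_{k+m}+k\delta_{k+m,0}$. On the product of the left and right modules,
\begin{equation}
t=\sum_m\frac{l_m}{z^{m+2}}+T(z)\Big(\sum_m\frac{\bar o_m}{\bar z^{m}}-\log|z|^2\Big)
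\end{equation}
is then single valued and satisfies both Ward identities for every $b$. We leave open whether four-point consistency restricts $b$ in a theory whose only degenerate fields are interior.

\emph{Other Central Charges:}
Let $\tau=q/p$ with $2\le p<q$ coprime, so that $c=c_{p,q}$, and put $n=(p-1)(q-1)$. Let $V$ be the vacuum module, in which only $L_{-1}\one=0$ is imposed. Its pairing is nondegenerate below level $n$. At level $n$ the radical is spanned by a primary $W$, which replaces $T$. The zero mode of $W$ acts on a primary of weight $h$ by a polynomial $g(h)$, whose roots are the $h_{r,s}$ with $r<p$ and $s<q$ \cite{FF,Wang}.

Keep the coefficients of $W$ fixed while varying $c$, and define $\omega_j=\partial_c(L_jW)$ and $d=\partial_c\la W,W\ra$ at $c_{p,q}$. In this section we assume that $W$ has a partner $w$ of weights $(n,0)$, with $Nw=W$, and with $L_jw\in V$ and $\bar L_jw=0$ for $j\geq1$. For $v\in V$, the overlap $\la v,w\ra$ is defined by moving the modes of $v$ onto $w$. The normalized coupling
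\begin{equation}
b=\la W,w\ra/(2d)
\end{equation}
does not depend on the scale of $W$, and it is the usual $b$ when $W=T$. We show below that $d\neq0$.

Suppose first that $L_jw=2b\,\omega_j$ for $j\geq1$. The last line of (\ref{rec}) becomes $-\sum_{j\ge1}\binom{1-k}{j+1}\{L_jw,v\}$. This is a multiple of $[A]$ that can be computed in the Verma module. Hence (\ref{sol}) holds on the span of $w$ and $W$, with $\beta(w)=b$, $\beta(W)=0$, $\Gamma(W)=g(h)[A]$ and new constants $\sigma_M$. Applying the same recursion to $\la h|W(1)S_{r,s}|h\ra=0$ at central charge $c_{p,q}+\epsilon$ replaces (\ref{sigma}) by
\begin{equation}
g\,f_{r,s}(0,n)+\tfrac12\epsilon\,\sigma_{r,s}=O(\epsilon^2).
\end{equation}

The roots in (\ref{roots}) equal $n$ at $(a,a')=(p,1)$ and $(1,q)$. They equal $0$ at $(1,1)$ and $(p,q)$. All other solutions are translates of these by positive multiples of $(p,q)$. Both roots are thus simple on the arms $r\ge p,\ s<q$ and $r<p,\ s\ge q$. On these arms $g(h)\neq0$ and $\kappa=qr-ps\neq0$. We now have $h_+=h_{2p-1,1}$, $h_-=h_{1,2q-1}$ and $\kappa_\pm=\pm(2pq-p-q)$. The numbers $b_\pm=-1/(2\partial_ch_\pm)$ are
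\begin{equation}\label{bpq}
b_+=\frac{3(q^2-p^2)}{q^2p(p-1)},\qquad
b_-=-\frac{3(q^2-p^2)}{p^2q(q-1)} .
\end{equation}
The factorization (\ref{phi}) shows that $\sigma_{r,s}\neq0$ on the arms. It turns the left and right null-vector equations into
\begin{align}\label{pq}
N\Gamma(w)&=g(h)\frac{\kappa}{\kappa_\pm}\Big(1-\frac b{b_\pm}\Big)[A],\nonumber\\
N\Gamma(w)&=g(h)\frac{\kappa}{q-p}\,[A].
\end{align}

It remains to justify the form of $L_jw$. A linear form on level $n$ of $V$ that annihilates $W$ is the pairing with some $v_0\in V$. If $d=0$, apply this to $v\mapsto2\partial_c\la v,W\ra$. Nondegeneracy below level $n$ then gives $L_jv_0=2\omega_j$. The recursion for $\la h|v_0(1)S_{r,s}|h\ra=0$ would force $\sigma_{r,s}=0$ on the arms, a contradiction. So $d\neq0$. Now apply the same remark to $v\mapsto\la v,w\ra-2b\,\partial_c\la v,W\ra$. It gives $L_j(w-v_0)=2b\,\omega_j$, and subtracting $v_0$ changes neither $Nw$ nor $b$.

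Our third result follows from (\ref{pq}). \emph{In a chiral theory, a field with a vanishing null vector on the arm $\pm$ and a nonzero two-point function with an ordinary primary requires the value $b_\pm$ of (\ref{bpq}). In a local bulk theory, a fundamental degenerate field on either arm requires}
\begin{equation}
b=b_\pm\Big(1-\frac{\kappa_\pm}{q-p}\Big)=-6\Big(\frac1p+\frac1q\Big).
\end{equation}
The agreement (\ref{five}) of the two arms therefore holds for all $p$ and $q$. For example, the weight-six partner at $c=1/2$ has $b=-7/2$.

\emph{Random Critical Points:}
The main result gives a test that needs no knowledge of the spectrum. A disordered critical point whose logarithmic stress tensor has $b\neq-5$ contains no fundamental degenerate field on either arm. The corresponding pairs of null-vector equations are then unavailable for its bulk correlators, even if some exponents happen to lie in the Kac table. For instance, $k$ decoupled copies of a theory with $b=-5$ have $b=-5k$, so for $k\geq2$ they contain no such field of the total Virasoro algebra. For replica theories, GL relate $b$ to the holomorphic weight $\Delta$ of the spin-two replica field by $\partial_c\Delta=-1/(2b)$ \cite{GL}. Wherever that relation applies, a fundamental degenerate field on an arm requires $\partial_c\Delta=1/10$.

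\end{document}
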